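\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\GD}{{\Gamma_{\rm D}}}
\newcommand{\GA}{{\Gamma_{\rm A}}}
\newcommand{\BA}{\boldsymbol A}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\CT}{\mathcal T}
\newcommand{\CP}{\mathcal P}
\newcommand{\CE}{\mathcal E}
\newcommand{\LR}{\mathscr R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ceff}{C_{\rm eff}}
\newcommand{\kO}{\kappa_\Omega}
\newcommand{\kG}{\kappa_\Gamma}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Pointwise-in-time estimates for the wave equation]
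{Pointwise-in-time, asymptotically constant-free and polynomial-degree-robust
a posteriori estimates for full discretizations of the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two-sided a posteriori estimates for the scalar wave equation
discretized by Lagrange finite elements, with or without leapfrog time stepping.
The error is measured at each time, in the undamped energy norm. The upper bound
is guaranteed, fully computable and has leading constant one. The lower bound is
polynomial-degree-robust and covers the time estimator, with no term added to the
error measure. Both bounds involve a computable remainder, which we show to be
asymptotically negligible for data that are smooth in time. For linear elements
on convex domains, we also determine how many time derivatives of the source are
needed for the residual to capture the error asymptotically: the threshold is $3/2$.
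\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain whose boundary is split into a Dirichlet part $\GD$ and
an absorbing part $\GA$. For coefficients $\mu,\BA,\gamma$ and sources $f,g$, we
consider the wave $u$ that starts from rest and solves
\begin{equation}
\label{eq_wave}
\left\{
\begin{array}{rcll}
\mu\ddot u-\nabla\cdot(\BA\nabla u)&=&\mu f&\text{in }\Omega,\\
\gamma\dot u+\BA\nabla u\cdot\bn&=&\gamma g&\text{on }\GA,\\
u&=&0&\text{on }\GD.
\end{array}
\right.
\end{equation}
Our subject is the a posteriori control, from above and from below, of the error
made by conforming finite elements in space and the leapfrog scheme in time.

Most of the literature on \eqref{eq_wave} concerns upper bounds. The elliptic
reconstruction of \cite{MN} is applied to waves in \cite{GLM,Pic}. The leapfrog
and Newmark schemes are treated in \cite{GLMV,GLP}, and changing meshes in
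\cite{DGMW,GLS}. Lower bounds appear in \cite{BS}, but in a norm that differs from
the one in the upper bound.

The starting point of the present paper is the work of Chaumont-Frelet \cite{CF},
who obtained both bounds in the same norm for the space semi-discretization. With
$\CE_\rho$ the energy error integrated over $(0,+\infty)$ against $e^{-2\rho t}$,
and $\Lambda_\rho$ an equilibrated estimator integrated in the same way, his
Theorem~3.3 reads
\begin{equation}
\label{eq_old}
\CE_\rho^2\le(1+4\gamma_{\rho,\omega,h}^2)\Lambda_\rho^2
+(\rho/\omega)^{2r}\operatorname{osc}_{\rho,r}^2 .
\end{equation}
Here $\omega$ is a cut-off frequency and $\operatorname{osc}_{\rho,r}$ is a norm of
the $r$-th time derivative of the data. The factor $\gamma_{\rho,\omega,h}$ tends to
zero under refinement, but a computable bound that reflects this is only given for
the Dirichlet problem on convex domains with $\BA=\boldsymbol I$. His Theorem~3.5 is
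a polynomial-degree-robust converse of \eqref{eq_old}. An extension to dynamic
meshes, still semi-discrete and in the damped norm, is announced in \cite{CMV}.

The closest result for a full discretization is due to Chaumont-Frelet and Ern
\cite{CE}, who treat the leapfrog scheme in the damped norm. Their time estimator
enters the squared upper bound with the weight $20/\rho^2$. It is not shown to be
bounded by the error: the two-sided estimate is obtained after adding this
estimator to the error measure.

We remove the damping and the time integration from the norm, make the upper bound
computable on every polytope, and estimate the time error with constant one in
both directions. Let $e(t)$ be the energy error at a time node $t$, and $\eta(t)$
the equilibrated estimator of \cite{CF}. We construct a time estimator $\zeta(t)$
and a remainder $\Theta(t)$, both computable, such that
\begin{equation}
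\label{eq_intro}
\big(\Ceff^{-2}\eta(t)^2+\zeta(t)^2\big)^{1/2}-\Theta(t)
\le e(t)\le
\big(\eta(t)^2+\zeta(t)^2\big)^{1/2}+\Theta(t),
\end{equation}
where $\Ceff$ does not depend on the polynomial degree. This requires no CFL
condition, no resolution condition and no time derivative of the data. Now let the
data be smooth in time and let the CFL condition hold. If the time step is not
superalgebraically small compared with the spatial resolution, then for every
nonzero solution
\begin{equation}
\label{eq_intro_rem}
\max_{t_n\le T}\Theta(t_n)=o\Big(\tau\sum_{t_n\le T}e(t_n)\Big)
\end{equation}
under refinement, $\tau$ being the time step. The estimator is therefore
asymptotically constant-free and efficient, with no additive term, in every
$L^q$ norm in time, including $q=\infty$. To our knowledge, neither property was
available for a full discretization in the plain energy norm. Without time
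discretization we have $\zeta=0$, and averaging \eqref{eq_intro} in time gives
estimates for $\CE_\rho$ that contain neither $\omega$ nor
$\operatorname{osc}_{\rho,r}$.

We also ask how much smoothness in time is really needed. For linear elements on
a convex domain, \cite[Corollary~3.4]{CF} uses six derivatives of $f$, and a
different choice of $\omega$ in \eqref{eq_old} works with any number larger than
two. We prove that $3/2$ derivatives suffice, and that no smaller number does, on
every quasi-uniform sequence of meshes.

Several of our tools are known. The splitting of the error is the elliptic
reconstruction of \cite{MN,GLM,Pic}. The time estimator is a deferred correction,
a classical device for ordinary differential equations \cite{Sk}. The computation
of the approximation constant adapts \cite{LO}. The idea of trading time regularity
for control of the high frequencies comes from \cite{CF}; we implement it on a
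finite interval with an inequality of Landau--Kolmogorov type. The efficiency of
$\zeta$ rests on two further facts. The time error is orthogonal to the elliptic
part of the space error, so that the two cannot cancel, and it is never smaller
than a multiple of $\tau^2$.

Section~\ref{sec_settings} fixes the notation and Section~\ref{sec_main} states the
results. After the preliminaries of Section~\ref{sec_prelim}, we prove
\eqref{eq_intro} in Section~\ref{sec_bounds} and \eqref{eq_intro_rem} in
Section~\ref{sec_remainder}. The regularity threshold is the object of
Section~\ref{sec_sharp}.

\section{Settings}
\label{sec_settings}

\subsection{Domain, coefficients and mesh}

The geometric setting is that of \cite{CF}. The domain $\Omega\subset\mathbb R^d$,
$d\in\{2,3\}$, is a bounded connected Lipschitz polytope. The sets $\GD$ and $\GA$
are polytopal, and either may be empty. The coefficients $\mu>0$, $\gamma>0$ and
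$\BA$ (symmetric positive definite) are piecewise constant on a fixed polytopal
partition. We write $(\cdot,\cdot)_\mu$ and $(\cdot,\cdot)_{\BA}$ for the weighted
inner products on $\Omega$, and $(\cdot,\cdot)_\gamma$ for the one on $\GA$. The
space $V:=H^1_\GD(\Omega)$ carries the norm
$\|v\|_V:=\|v\|_\mu+\|v\|_\gamma+\|\nabla v\|_{\BA}$.

The conforming simplicial mesh $\CT_h$ fits the partition and the splitting of the
boundary, and $h_K$ is the diameter of $K\in\CT_h$. For $p\ge1$, $\CP_p(\CT_h)$ and
$\CP_p(\mathcal F_h^{\rm A})$ are the piecewise polynomials of degree $p$ on the
elements and on the faces in $\GA$. We set $V_h:=\CP_p(\CT_h)\cap V$.

\subsection{Model problem}

Functions of time are defined on $\mathbb R$, and are called causal if they vanish
for all sufficiently negative times. The data $f$ and $g$ are continuous in time,
with values in $L^2(\Omega)$ and $L^2(\GA)$, and vanish for $t\le0$. The exact
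solution is the causal finite-energy solution of
\begin{equation}
\label{eq_weak}
(\ddot u,v)_\mu+(\dot u,v)_\gamma+(\nabla u,\nabla v)_{\BA}
=(f,v)_\mu+(g,v)_\gamma\qquad\forall v\in V.
\end{equation}
For a causal function $v$, we introduce its state at time $t$ and the energy norm,
\[
J_tv:=\big(\dot v(t),\nabla v(t),\dot v|_{(-\infty,t)\times\GA}\big),\qquad
\|(v_1,\boldsymbol v_2,v_3)\|_t^2:=\|v_1\|_\mu^2+\|\boldsymbol v_2\|_{\BA}^2
+2\int_{-\infty}^t\|v_3\|_\gamma^2 .
\]
The last term is the energy that has left through $\GA$. If $v$ is the causal
solution of \eqref{eq_weak} with data $(F,G)$, then
$\|J_tv\|_t^2=2\int_{-\infty}^t\{(F,\dot v)_\mu+(G,\dot v)_\gamma\}$. Treating
$(F,0)$ and $(0,G)$ separately gives
\begin{equation}
\label{eq_energy}
\|J_tv\|_t\le N_t(F,G):=\int_{-\infty}^t\|F\|_\mu
+\Big(2\int_{-\infty}^t\|G\|_\gamma^2\Big)^{1/2}.
\end{equation}
The same estimate holds with $V_h$ in place of $V$.

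\subsection{Discretization}

We fix a final time $T>0$ and treat two cases together.

The case $\tau=0$ is the semi-discrete one. The causal function $u_h$ with values
in $V_h$ satisfies \eqref{eq_weak} for all $v\in V_h$. We set $\TT:=[0,T]$ and
$Y_t:=J_tu_h$. Unless stated otherwise, the data are then $C^2$ in time.

For $\tau=T/N>0$, we set $t_n:=n\tau$, $\TT:=\{t_0,\dots,t_N\}$ and
\[
DU^n:=\frac{U^{n+1}-U^{n-1}}{2\tau},\qquad
D^2U^n:=\frac{U^{n+1}-2U^n+U^{n-1}}{\tau^2}.
\]
The leapfrog solution is the causal sequence $(U^n)_{n\in\mathbb Z}\subset V_h$ with
\begin{equation}
\label{eq_leapfrog}
(D^2U^n,v_h)_\mu+(DU^n,v_h)_\gamma+(\nabla U^n,\nabla v_h)_{\BA}
=(f(t_n),v_h)_\mu+(g(t_n),v_h)_\gamma
\end{equation}
for all $v_h\in V_h$. Thus $U^n=0$ for $n\le1$, as in \cite[Section~7.1]{CF}. We set
$Y_{t_n}:=(DU^n,\nabla U^n,I_\tau DU|_{(-\infty,t_n)\times\GA})$, where $I_\tau$ is the
piecewise affine interpolation in time. Some of our results use the CFL condition
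\begin{equation}
\label{eq_cfl}
\tau^2\|\nabla v_h\|_{\BA}^2\le4\alpha^2\|v_h\|_\mu^2\quad\forall v_h\in V_h,
\qquad\text{with a fixed }\alpha<1.
\end{equation}

In both cases, the error at time $t\in\TT$ is
\[
e(t):=\|J_tu-Y_t\|_t .
\]
For $y:\TT\to\mathbb R$, we write $\langle y\rangle:=\int_0^Ty$ if $\tau=0$, and
$\langle y\rangle:=\tau\sum_{n=0}^Ny(t_n)$ otherwise.

\subsection{Residuals and equilibrated fluxes}

We call $X=(\varphi,\chi,w_h)\in L^2(\Omega)\times L^2(\GA)\times V_h$ a
\emph{Galerkin triple} if its residual
\[
\langle\LR_X,v\rangle:=(\varphi,v)_\mu+(\chi,v)_\gamma-(\nabla w_h,\nabla v)_{\BA},
\qquad v\in V,
\]
vanishes on $V_h$. Galerkin triples form a vector space. Let $V_h^\perp$ be the set
of $v\in V$ with $(\nabla v,\nabla v_h)_{\BA}=0$ for all $v_h\in V_h$ and, if
$\GD=\emptyset$, with $(v,1)_\mu=0$. There is a unique $\eps_X\in V_h^\perp$ such that
\[
(\nabla\eps_X,\nabla v)_{\BA}=\langle\LR_X,v\rangle\quad\forall v\in V,
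\]
and the dual norm of the residual is $\|\LR_X\|_{-1}:=\|\nabla\eps_X\|_{\BA}$.

Suppose that $\varphi\in\CP_p(\CT_h)$ and $\chi\in\CP_p(\mathcal F_h^{\rm A})$. For a
vertex $\ba$ with hat function $\psi_{\ba}$ and patch $\omega_{\ba}$, let
$\bsig^{\ba}$ minimize $\|\BA^{-1}\bsig+\psi_{\ba}\nabla w_h\|_{\BA,\omega_{\ba}}$ among
the Raviart--Thomas fields of degree $p+1$ on $\omega_{\ba}$ such that
\[
\nabla\cdot\bsig=\psi_{\ba}\mu\varphi-\BA\nabla\psi_{\ba}\cdot\nabla w_h
\text{ in }\omega_{\ba},\qquad
\bsig\cdot\bn=-\psi_{\ba}\gamma\chi\text{ on }\partial\omega_{\ba}\cap\GA,
\]
and $\bsig\cdot\bn=0$ on the faces of $\partial\omega_{\ba}$ that do not contain
$\ba$. The flux $\bsig_X:=\sum_{\ba}\bsig^{\ba}$ is linear in $X$, and we set
$\eta[X]:=\|\BA^{-1}\bsig_X+\nabla w_h\|_{\BA}$. The following is the known result on
equilibrated fluxes \cite{BPS,CEV,EV}, applied to the diffusion problem whose
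solution is $w_h+\eps_X$ and whose Galerkin approximation is $w_h$.

\begin{proposition}[Equilibrated estimator]
The local problems are well posed, and
\begin{equation}
\label{eq_eff}
\|\LR_X\|_{-1}\le\eta[X]\le\Ceff\|\LR_X\|_{-1},
\end{equation}
where $\Ceff\ge1$ only depends on the shape regularity of $\CT_h$ and on the contrast
of $\BA$ within vertex patches. In particular, it is independent of $p$.
\end{proposition}

As in \cite{CF}, we assume that $f(t)\in\CP_p(\CT_h)$ and
$g(t)\in\CP_p(\mathcal F_h^{\rm A})$. This is only used through \eqref{eq_eff}. For
general data, the bounds on the error below hold for the idealized estimator
$\eta[X]:=\|\LR_X\|_{-1}$, with $\Ceff=1$.

\subsection{Approximation constants}

Throughout, $\kO$ and $\kG$ are any numbers such that
\begin{equation}
\label{eq_kappa}
\|v\|_\mu\le\kO\|\nabla v\|_{\BA},\qquad\|v\|_\gamma\le\kG\|\nabla v\|_{\BA}
\qquad\forall v\in V_h^\perp,
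\end{equation}
and $\delta:=\kO+\kG$. Testing the residual with $\eps_X$ shows that
\begin{equation}
\label{eq_res}
\|\LR_X\|_{-1}\le\kO\|\varphi\|_\mu+\kG\|\chi\|_\gamma .
\end{equation}

To compute such numbers, fix a lowest-order Raviart--Thomas field $\bbeta$ on a
coarse fitted mesh with $\bbeta\cdot\bn=\gamma$ on $\GA$, taking $\bbeta=\boldsymbol0$
if $\GA=\emptyset$. Integrating $\nabla\cdot(v^2\bbeta)$ gives
\begin{equation}
\label{eq_trace}
\|v\|_\gamma^2\le c_0\|v\|_\mu^2+2c_1\|v\|_\mu\|\nabla v\|_{\BA}\qquad\forall v\in V,
\end{equation}
with $c_0:=\|\mu^{-1}\nabla\cdot\bbeta\|_{L^\infty}$ and
$c_1:=\|\mu^{-1/2}\BA^{-1/2}\bbeta\|_{L^\infty}$. Let $\kappa_0$ be the maximum of
$\eta[X]$ over the Galerkin triples $X=(\varphi,0,w_h)$ with $\varphi\in\CP_p(\CT_h)$
and $\|\varphi\|_\mu=1$. Its square is the largest eigenvalue of a symmetric matrix
pencil. Let also $\kappa_1:=\max_K(h_K/\pi)(\mu|_K/a_K)^{1/2}$, with $a_K$ the
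smallest eigenvalue of $\BA|_K$.

\begin{proposition}[Computable constants]
\label{prop_kappa}
The inequalities \eqref{eq_kappa} hold with
\[
\kO:=(\kappa_0^2+\kappa_1^2)^{1/2},\qquad\kG:=(c_0\kO^2+2c_1\kO)^{1/2}.
\]
Moreover, $\kappa_0\le\Ceff\kappa_\star$, where $\kappa_\star$ is the best possible value
of $\kO$. On shape-regular meshes, this choice gives $\delta\to0$ as
$\max_Kh_K\to0$.
\end{proposition}

\section{Main results}
\label{sec_main}

\subsection{Estimators}

The discrete solution provides the Galerkin triples
\begin{align*}
X_h(t)&:=(f(t)-\ddot u_h(t),\,g(t)-\dot u_h(t),\,u_h(t))&&\text{if }\tau=0,\\
X_h(t_n)&:=(f(t_n)-D^2U^n,\,g(t_n)-DU^n,\,U^n)&&\text{if }\tau>0.
\end{align*}
Their residual is denoted by $\LR(t)$, and $\eta(t):=\eta[X_h(t)]$ is the estimator
of \cite{CF}.

Next we define a causal $C^2$ curve of Galerkin triples $X=(\varphi,\chi,w)$. If
$\tau=0$, we take $X:=X_h$. If $\tau>0$, let $(Z^n)$ be the causal solution of
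\eqref{eq_leapfrog} with $f(t_n)$ and $g(t_n)$ replaced by
\[
F^n:=\frac{\tau^2}{12}D^2D^2U^n,\qquad G^n:=\frac{\tau^2}{6}DD^2U^n,
\]
and let $X_{\rm c}(t_n):=(F^n-D^2Z^n,G^n-DZ^n,Z^n)$. With $B$ the centered cardinal
B-spline of degree five, we associate to a sequence $(v^k)$ the function
\[
Sv(t):=\sum_{k\in\mathbb Z}\Big(v^k-\frac{\tau^2}{4}D^2v^k\Big)B(t/\tau-k).
\]
We then set $X:=S(X_h+X_{\rm c})$, so that $w=S(U+Z)$.

For $t\in\TT$, the time estimator, the total estimator and the remainder are
\[
\zeta(t):=\|J_tw-Y_t\|_t,\qquad\Lambda(t):=\big(\eta(t)^2+\zeta(t)^2\big)^{1/2},
\]
\begin{multline}
\label{eq_theta}
\Theta(t):=\eta[X(t)-X_h(t)]+N_t(f-\ddot w-\varphi,\,g-\dot w-\chi)\\
+2\kO\int_{-\infty}^t\eta[\ddot X]
+\kG\Big(8\int_{-\infty}^t\eta[\dot X]^2\Big)^{1/2}.
\end{multline}
If $\tau=0$, then $\zeta$ and the first two terms of $\Theta$ vanish. If $\tau>0$,
computing $\zeta$ takes one more leapfrog recursion, with the same matrices. By
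linearity, all the fluxes in \eqref{eq_theta} are combinations of those of
$X_h(t_k)$ and $X_{\rm c}(t_k)$. At time $t_n$, only $U^k$ with $k\le n+5$ is needed.

\subsection{Reliability and efficiency}

\begin{theorem}[Two-sided bound at each time]
\label{thm_main}
For every $\tau\ge0$ and every $t\in\TT$, we have
\begin{equation}
\label{eq_main}
\Big|e(t)-\big(\|\LR(t)\|_{-1}^2+\zeta(t)^2\big)^{1/2}\Big|\le\Theta(t).
\end{equation}
Consequently,
\begin{equation}
\label{eq_main2}
e(t)\le\Lambda(t)+\Theta(t),\qquad
\big(\Ceff^{-2}\eta(t)^2+\zeta(t)^2\big)^{1/2}\le e(t)+\Theta(t).
\end{equation}
\end{theorem}

The norm of \cite{CF} is an average of $e(t)^2$. Indeed, for $\tau=0$ and
$\xi:=u-u_h$, Fubini's theorem gives
\[
\CE_\rho^2:=\int_0^{\infty}\Big\{\|\dot\xi\|_\mu^2+\frac1\rho\|\dot\xi\|_\gamma^2
+\|\nabla\xi\|_{\BA}^2\Big\}e^{-2\rho t}dt=\int_0^\infty e(t)^2e^{-2\rho t}dt .
\]

\begin{corollary}[Damped norm]
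\label{cor_damped}
Let $\tau=0$ and $\rho>0$, and set
\[
\Lambda_{\rho,j}^2:=\int_0^\infty\eta[X_h^{(j)}(t)]^2e^{-2\rho t}dt,\qquad
\Theta_\rho:=\frac{2\kO}{\rho}\Lambda_{\rho,2}+\frac{2\kG}{\sqrt\rho}\Lambda_{\rho,1}.
\]
Then $\CE_\rho\le\Lambda_{\rho,0}+\Theta_\rho$ and
$\Lambda_{\rho,0}\le\Ceff(\CE_\rho+\Theta_\rho)$.
\end{corollary}

In contrast with the last term of \eqref{eq_old}, $\Theta_\rho$ vanishes when
$u_h=u$. The corollary does not formally contain \eqref{eq_old}, because for large
$p$ the abstract factor $\gamma_{\rho,\omega,h}$ may be smaller than the bound that
follows from $\kO$. On the other hand, its constants are computable and tend to
zero on every polytope, with discontinuous coefficients and absorbing boundaries.

\subsection{Size of the remainder}

We write $\Theta_{\max}:=\sup_{t\in\TT}\Theta(t)$.

\begin{theorem}[Remainder]
\label{thm_rem}
Assume that $f$ and $g$ are $C^\infty$ in time, that \eqref{eq_cfl} holds, and that
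$\tau\le1$ and $0<\delta\le1$. For every integer $m\ge1$,
\[
\Theta_{\max}\le C\big(\delta^{1/2}\langle\eta\rangle+\delta\tau^2+\tau^4+\delta^m\big).
\]
The constant $C$ depends on $m$, $T$, $\alpha$, $\Ceff$, $c_0$, $c_1$ and on the
$\|{\cdot}\|_\mu$ and $\|{\cdot}\|_\gamma$ norms of finitely many time derivatives of
the data on a bounded interval. It does not otherwise depend on $\CT_h$, $p$ or $\tau$.
\end{theorem}

\begin{corollary}[Estimates without additive terms]
\label{cor_asym}
Fix data that are $C^\infty$ in time and such that $u\not\equiv0$ on $[0,T]$.
Consider a sequence of discretizations with $\delta\to0$ and $\tau\to0$, for which
$\alpha$ and $\Ceff$ are uniform. Assume that for some $\lambda>0$,
\begin{equation}
\label{eq_nondeg}
\tau\ge\delta^\lambda\qquad\text{or}\qquad\langle e\rangle\ge\delta^\lambda .
\end{equation}
Then $\Theta_{\max}=o(\langle e\rangle)$. Hence, for $1\le q\le\infty$ and with
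$\|y\|_q:=\langle|y|^q\rangle^{1/q}$ (the supremum if $q=\infty$),
\[
\|e\|_q\le(1+o(1))\|\Lambda\|_q,\qquad\|\Lambda\|_q\le(\Ceff+o(1))\|e\|_q,
\]
and the ratio of $\|e\|_q$ to $\|(\|\LR\|_{-1}^2+\zeta^2)^{1/2}\|_q$ tends to one.
\end{corollary}

The first alternative in \eqref{eq_nondeg} makes no reference to the solution. For
fixed $p$, it holds when $\delta$ decays algebraically with the mesh size, the meshes
are algebraically graded, and $\tau$ is proportional to the smallest element size.
The second alternative serves for $\tau=0$, and only excludes superalgebraic
convergence.

\subsection{Minimal regularity in time}

Let $\tau=0$, $\GA=\emptyset$ and $\rho>0$. We denote the Laplace transform by a hat
and write $s=\rho+i\nu$. Let $H^r_\rho$ be the Hilbert space of functions
$f:\mathbb R\to L^2(\Omega)$ that vanish for $t<0$ and satisfy
\[
\|f\|_{\rho,r}^2:=\frac1{2\pi}\int_{\mathbb R}|s|^{2r}\|\widehat f(s)\|_\mu^2\,d\nu<\infty .
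\]
Here $f$ need not be piecewise polynomial, and we work with
$\mathcal R_\rho^2:=\int_0^\infty\|\LR(t)\|_{-1}^2e^{-2\rho t}dt$.

\begin{theorem}[Sharp threshold]
\label{thm_sharp}
If $f\in H^{3/2}_\rho$, then $|\CE_\rho-\mathcal R_\rho|=o(\kO)$ along any sequence of
discretizations with $\kO\to0$. Assume in addition that $\Omega$ is convex, $\mu=1$,
$\BA=\boldsymbol I$ and $p=1$, and take any shape-regular, quasi-uniform sequence of
meshes of size $h\to0$. Then:
\begin{enumerate}
\item[(i)] for every nonzero $f\in H^{3/2}_\rho$, we have
$\liminf\CE_\rho/h>0$ and $\mathcal R_\rho/\CE_\rho\to1$;
\item[(ii)] for every $r<3/2$, there is $f\in H^r_\rho$ with $\mathcal R_\rho=O(h)$ and
$\limsup\CE_\rho/h=\infty$.
\end{enumerate}
\end{theorem}

Let $Q_0$ be the projection onto piecewise constants, and consider any estimator
that lies between $\|\LR\|_{-1}$ and $C(\|\LR\|_{-1}+h\|f-Q_0f\|)$, such as $\eta$
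completed by the usual data oscillation term. Since the oscillation is $o(h)$, this
estimator is asymptotically constant-free and efficient in case (i), and it is not
reliable in case (ii). In particular, the remainder in Theorem~\ref{thm_main} cannot
be dropped.

\section{Preliminary results}
\label{sec_prelim}

\subsection{Approximation constants}

\begin{proof}[Proof of Proposition~\ref{prop_kappa}]
Let $v\in V_h^\perp$ and let $Q$ be the $L^2$ projection onto $\CP_p(\CT_h)$, which
is also orthogonal for $(\cdot,\cdot)_\mu$. The Poincar\'e inequality on convex sets,
with constant $h_K/\pi$ \cite{Beb}, gives $\|v-Qv\|_\mu\le\kappa_1\|\nabla v\|_{\BA}$.
There is $w_h$ such that $X=(Qv,0,w_h)$ is a Galerkin triple, because $(Qv,1)_\mu=0$
when $\GD=\emptyset$. As $v\in V_h^\perp$,
\[
\|Qv\|_\mu^2=(Qv,v)_\mu=\langle\LR_X,v\rangle\le\eta[X]\|\nabla v\|_{\BA}
\le\kappa_0\|Qv\|_\mu\|\nabla v\|_{\BA}.
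\]
Pythagoras' theorem yields the value of $\kO$, and \eqref{eq_trace} that of $\kG$.
The bound on $\kappa_0$ follows from \eqref{eq_eff} and \eqref{eq_res}. Finally, if
$v_h^\perp\in V_h^\perp$ is bounded in $V$ and the mesh size tends to zero, then
$v_h^\perp$ tends to zero weakly in $V$, hence strongly in $L^2(\Omega)$. Thus
$\kappa_\star\to0$.
\end{proof}

\subsection{Elliptic reconstruction}

\begin{lemma}[Decomposition of the error]
\label{lem_dec}
Let $X=(\varphi,\chi,w)$ be a causal $C^2$ curve of Galerkin triples, and set
$\eps(t):=\eps_{X(t)}$. For all $t$,
\[
\big\|J_t(u-w)-(0,\nabla\eps(t),0)\big\|_t
\le N_t(f-\ddot w-\varphi,\,g-\dot w-\chi)+2N_t(\ddot\eps,\dot\eps).
\]
\end{lemma}

\begin{proof}
We have $(\nabla(w+\eps),\nabla v)_{\BA}=(\varphi,v)_\mu+(\chi,v)_\gamma$ for all
$v\in V$. Hence $\theta:=u-w-\eps$ is the causal solution of \eqref{eq_weak} with data
$f-\ddot w-\varphi-\ddot\eps$ and $g-\dot w-\chi-\dot\eps$. By \eqref{eq_energy},
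\[
\|J_t\theta\|_t\le N_t(f-\ddot w-\varphi,\,g-\dot w-\chi)+N_t(\ddot\eps,\dot\eps).
\]
The element to be estimated is $J_t\theta+(\dot\eps(t),\boldsymbol0,\dot\eps|_\GA)$.
Since $\dot\eps(t)=\int_{-\infty}^t\ddot\eps$, the norm of the second summand is at
most $N_t(\ddot\eps,\dot\eps)$.
\end{proof}

\subsection{Spline reconstruction}

For a function $v$ of time, $Sv$ is built from the samples $v(t_k)$.

\begin{lemma}[Accuracy of $S$]
\label{lem_spline}
Let $0<\tau\le1$ and let $v$ be of class $C^6$ with values in a Banach space. For
$j\in\{0,1,2\}$,
\[
\|(Sv-v)^{(j)}(t)\|\le C\tau^4\max_{4\le i\le6}\ \sup_{|t'-t|\le4\tau}\|v^{(i)}(t')\|,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The spline $B$ is even, of class $C^4$ and supported in $[-3,3]$. It has integral
one and variance $1/2$, and its Fourier transform has zeros of order six on
$2\pi\mathbb Z\setminus\{0\}$. By Poisson summation, polynomials $P$ of degree at most
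five satisfy
\[
\sum_kP(k)B(x-k)=(B*P)(x)=P(x)+\tfrac14P''(x)+cP^{(4)}(x)
\]
for an absolute constant $c$. The factor $1-\tau^2D^2/4$ cancels the second-order
term, so that $SP=P+c'\tau^4P^{(4)}$. Take for $P$ the Taylor polynomial of degree five
of $v$ at $t$. The samples of $v-P$ that enter $S$ near $t$ are
$O(\tau^6\sup\|v^{(6)}\|)$, and each differentiation of $B(t/\tau-k)$ costs a factor
$\tau^{-1}$. The claim follows.
\end{proof}

\subsection{Stability of the leapfrog scheme}

We recall the standard energy argument.

\begin{lemma}[Discrete stability]
\label{lem_stab}
Assume \eqref{eq_cfl} and $\tau\le1$. Let $(W^n)$ be the causal solution of
\eqref{eq_leapfrog} with data $(F^n,G^n)$ vanishing for $t_n<-2$. If $t_n\le L$, then
\[
\|W^n\|_V\le C(L,\alpha,c_0,c_1)\,M,\qquad
M:=\max_{k<n}\big(\|F^k\|_\mu+\|G^k\|_\gamma\big).
\]
\end{lemma}

\begin{proof}
Set $d^k:=(W^{k+1}-W^k)/\tau$ and $\overline W^k:=(W^{k+1}+W^k)/2$. By \eqref{eq_cfl},
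\[
E^k:=\|d^k\|_\mu^2-\frac{\tau^2}4\|\nabla d^k\|_{\BA}^2+\|\nabla\overline W^k\|_{\BA}^2
\ge(1-\alpha^2)\|d^k\|_\mu^2+\|\nabla\overline W^k\|_{\BA}^2 .
\]
Testing the scheme with $DW^k=(d^k+d^{k-1})/2$ gives
\[
E^k-E^{k-1}+2\tau\|DW^k\|_\gamma^2=2\tau(F^k,DW^k)_\mu+2\tau(G^k,DW^k)_\gamma .
\]
Thus $E^k-E^{k-1}\le\tau M(\|d^k\|_\mu+\|d^{k-1}\|_\mu)+\tau M^2/2$ for $k<n$, and
summation yields $\max_{k<n}E^k\le CM^2$. We conclude with
$\|W^n\|_\mu\le\tau\sum_{k<n}\|d^k\|_\mu$,
$\|\nabla W^n\|_{\BA}\le\|\nabla\overline W^{n-1}\|_{\BA}+\alpha\|d^{n-1}\|_\mu$ and
\eqref{eq_trace}.
\end{proof}

\subsection{An interpolation inequality}

The next lemma replaces the frequency cut-off of \cite{CF}. It only samples $v$
on $\TT$.

\begin{lemma}[Intermediate derivatives]
\label{lem_interp}
Let $k\ge3$. Let $v$ be of class $C^k$ with values in a Banach space, with $v(t)=0$
for $t\le0$, and let $|\cdot|$ be a continuous seminorm. For $\ell\in(0,1]$ with
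$\ell\ge\tau$, and $j\in\{0,1,2\}$,
\[
\sup_{t\le T}|v^{(j)}(t)|\le C_k\Big(\ell^{-3}\langle|v|\rangle
+\ell^{k-2}\sup_{t\le T}|v^{(k)}(t)|\Big).
\]
\end{lemma}

\begin{proof}
Fix $t\le T$ and let $P$ be the Taylor polynomial of degree $k-1$ of $v$ at $t$. Let
$H\in[\ell,2\ell]$ and $t'\in[t-H,t]$. Lagrange's formula at the nodes $t'-lH$,
$0\le l<k$, gives $|P^{(j)}(t)|\le C_kH^{-j}\sum_l|P(t'-lH)|$. With Taylor's theorem,
we obtain
\[
|v^{(j)}(t)|\le C_k\ell^{-2}\Big(\sum_{l=0}^{k-1}|v(t'-lH)|
+\ell^k\sup_{(-\infty,T]}|v^{(k)}|\Big).
\]
If $\tau=0$, take $H=\ell$ and average over $t'\in(t-H,t]$. If $\tau>0$, take
$H=\lceil\ell/\tau\rceil\tau$ and average over the $H/\tau$ grid points $t'$ in
$(t-H,t]$. The points $t'-lH$ are all distinct, so in both cases the average of the
sum is at most $\langle|v|\rangle/H$.
\end{proof}

\section{Reliability and efficiency}
\label{sec_bounds}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
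Galerkin triples form a vector space, so the curve $X$ of Section~\ref{sec_main}
satisfies the assumptions of Lemma~\ref{lem_dec}. For $j=1,2$, we have
$\eps^{(j)}=\eps_{X^{(j)}}\in V_h^\perp$. Hence \eqref{eq_kappa} and \eqref{eq_eff} give
\[
2N_t(\ddot\eps,\dot\eps)\le2\kO\int_{-\infty}^t\eta[\ddot X]
+\kG\Big(8\int_{-\infty}^t\eta[\dot X]^2\Big)^{1/2}.
\]
Let $\eps_h:=\eps_{X_h(t)}$, so that $\|\nabla\eps_h\|_{\BA}=\|\LR(t)\|_{-1}$ and
$\|\nabla(\eps(t)-\eps_h)\|_{\BA}\le\eta[X(t)-X_h(t)]$. Lemma~\ref{lem_dec} then shows that
\[
J_tu-Y_t=(J_tw-Y_t)+(0,\nabla\eps_h,0)+\mathcal Z,\qquad\|\mathcal Z\|_t\le\Theta(t).
\]
The second component of $J_tw-Y_t$ is the gradient of a function of $V_h$, whereas
$\eps_h\in V_h^\perp$. The first two terms on the right are therefore orthogonal, and
their sum has norm $(\zeta(t)^2+\|\LR(t)\|_{-1}^2)^{1/2}$. This proves
\eqref{eq_main}, and \eqref{eq_main2} follows from \eqref{eq_eff}.
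\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_damped}]
Take the norm of \eqref{eq_main2} in $L^2(0,\infty;e^{-2\rho t}dt)$. By Young's
convolution inequality, the norm of $\int_0^t\eta[\ddot X_h]$ is at most
$\Lambda_{\rho,2}/\rho$. By Fubini's theorem, the norm of
$(8\int_0^t\eta[\dot X_h]^2)^{1/2}$ equals $2\Lambda_{\rho,1}/\sqrt\rho$.
\end{proof}

\begin{remark}[Initial data]
Let $\tau=0$, and let $u$ and $u_h$ start at $t=0$ from the same nonzero data in
$V_h$, as allowed in \cite{CF}. Then $\theta(0)=-\eps(0)$ and
$\dot\theta(0)=-\dot\eps(0)$ in Lemma~\ref{lem_dec}. The same proof gives
Theorem~\ref{thm_main}, with time integrals starting at $0$ and with
$\eta[X_h(0)]+2\kO\eta[\dot X_h(0)]$ added to $\Theta$. We make no asymptotic claim
in this case.
\end{remark}

\section{Size of the remainder}
\label{sec_remainder}

We work under the assumptions of Theorem~\ref{thm_rem}. Constants have the
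dependencies listed there, and all bounds are uniform for $t$ below any fixed time.
The symbol $O(\cdot)$ refers to the norm $\|{\cdot}\|_V$ for functions in $V_h$, and to
$\|{\cdot}\|_\mu$ and $\|{\cdot}\|_\gamma$ for volume and boundary data.

\subsection{Extension to all times}

Let $\tau>0$. For $t\in\mathbb R$, run the scheme \eqref{eq_leapfrog} on the shifted
grid $t+\tau\mathbb Z$, and call $U(t)$ the value obtained at $t$. Then $U(t_n)=U^n$, and
\[
U(t)=\sum_{k\ge1}K_k\big(f(t-k\tau),g(t-k\tau)\big)
\]
is a locally finite sum, with linear maps $K_k$ that do not depend on $t$. Hence $U$
is smooth, and $U^{(j)}$ solves the scheme with data $(f^{(j)},g^{(j)})$. We let $D$
and $D^2$ act on functions of $t$, and extend $F$, $G$, $Z$, $X_h$, $X_{\rm c}$ and
$\LR$ to all times in the same way. Let $\LR_{\rm c}$ be the residual of $X_{\rm c}$.
The functions $U$, $Z$ and $\LR$ vanish for $t\le0$.

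Lemma~\ref{lem_stab} bounds all the derivatives of $U$. By Taylor's theorem, those of
$F$ and $G$ are then $O(\tau^2)$. Using Lemma~\ref{lem_stab} again, and then
\eqref{eq_res}, we find for each $j\ge0$
\begin{equation}
\label{eq_apriori}
U^{(j)}=O(1),\quad Z^{(j)}=O(\tau^2),\quad
\|\LR^{(j)}\|_{-1}\le C\delta,\quad\|\LR_{\rm c}^{(j)}\|_{-1}\le C\delta\tau^2 .
\end{equation}
If $\tau=0$, the bound on $\LR^{(j)}$ also holds, by \eqref{eq_energy} in $V_h$ and
\eqref{eq_res}.

\subsection{Upper bound on the remainder}

\begin{proof}[Proof of Theorem~\ref{thm_rem}]
We first show that
\begin{equation}
\label{eq_step}
\Theta_{\max}\le C\Big(\tau^4+\delta\tau^2
+\delta\sup_{t\le T}\big(\|\dot\LR(t)\|_{-1}+\|\ddot\LR(t)\|_{-1}\big)\Big).
\end{equation}
For $\tau=0$, this is immediate from \eqref{eq_theta} and \eqref{eq_eff}. For $\tau>0$,
the definition of $X$ gives
\begin{align*}
f-\ddot w-\varphi&=[f-Sf]+[S(D^2U-F)-(SU)'']+[SD^2Z-(SZ)''],\\
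g-\dot w-\chi&=[g-Sg]+[S(DU-G)-(SU)']+[SDZ-(SZ)'].
\end{align*}
By \eqref{eq_apriori} and Taylor's theorem,
\begin{equation}
\label{eq_taylor}
\begin{aligned}
D^2U-F&=\ddot U+O(\tau^4),&\qquad DU-G&=\dot U+O(\tau^4),\\
D^2Z&=\ddot Z+O(\tau^4),&DZ&=\dot Z+O(\tau^4).
\end{aligned}
\end{equation}
Together with Lemma~\ref{lem_spline}, this shows that the six brackets are
$O(\tau^4)$. They vanish for $t\le-4\tau$, so the second term of \eqref{eq_theta} is at
most $C\tau^4$. The residual of $X$ is $S(\LR+\LR_{\rm c})$, and
Lemma~\ref{lem_spline} with \eqref{eq_apriori} gives
\[
\big\|\big(S(\LR+\LR_{\rm c})-\LR\big)^{(j)}\big\|_{-1}\le C\delta\tau^2,
\qquad j\in\{0,1,2\}.
\]
In view of \eqref{eq_eff}, the case $j=0$ bounds the first term of \eqref{eq_theta},
and the cases $j=1,2$ bound the last two. This proves \eqref{eq_step}.

Now apply Lemma~\ref{lem_interp} to $\LR$, with $k=6m+2$ and
$\ell=\max(\tau,\delta^{1/6})$. We have $\delta\ell^{-3}\le\delta^{1/2}$ and
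$\delta\ell^{k-2}\le\delta\tau^2+\delta^m$. Moreover, $\|\LR^{(k)}\|_{-1}\le C$, and
$\|\LR\|_{-1}\le\eta$ on $\TT$. Inserting the result in \eqref{eq_step} ends the proof.
\end{proof}

\subsection{Lower bound on the time estimator}

To absorb the terms $\delta\tau^2$ and $\tau^4$, we show that the leapfrog scheme
never converges faster than $\tau^2$.

\begin{lemma}[No superconvergence]
\label{lem_lower}
Consider a sequence as in Corollary~\ref{cor_asym} with $\tau>0$, without assuming
\eqref{eq_nondeg}. Then $\liminf\langle\zeta\rangle/\tau^2>0$.
\end{lemma}

\begin{proof}
Set $y:=\dot Z-\frac{\tau^2}6U^{(3)}$. This function vanishes for $t\le0$, and it is
$O(\tau^2)$ together with all its derivatives. By Lemma~\ref{lem_spline} and
\eqref{eq_apriori},
\begin{equation}
\label{eq_wU}
w-U=Z+O(\tau^4),\qquad\dot w-DU=y+O(\tau^4).
\end{equation}
Since $I_\tau DU=DU+O(\tau^2)$, it follows that $\zeta\le C\tau^2$. We also have
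$\eta\le C\delta$. Theorems~\ref{thm_main} and~\ref{thm_rem} then give
$\max_\TT e\to0$.

Suppose that $\langle\zeta\rangle=o(\tau^2)$ along a subsequence. By \eqref{eq_wU},
$\langle\|\nabla Z\|_{\BA}\rangle+\langle\|y\|_\mu\rangle=o(\tau^2)$. Apply
Lemma~\ref{lem_interp} to $Z/\tau^2$ and $y/\tau^2$, with $k=3$ and a fixed $\ell$. Pass
to the limit, and then let $\ell\to0$. Using also \eqref{eq_trace}, we obtain
\begin{equation}
\label{eq_small}
\sup_{t\le T}\big(\|\nabla Z\|_{\BA}+\|y\|_\mu+\|\dot y\|_\mu+\|y\|_\gamma\big)=o(\tau^2).
\end{equation}
On the other hand, $F=\frac{\tau^2}{12}U^{(4)}+O(\tau^4)$ and
$G=\frac{\tau^2}6U^{(3)}+O(\tau^4)$. With \eqref{eq_taylor}, this gives
\[
D^2Z-F=\dot y+\frac{\tau^2}{12}U^{(4)}+O(\tau^4),\qquad DZ-G=y+O(\tau^4).
\]
The equation for $Z$ thus reads, for all $v_h\in V_h$,
\[
\frac{\tau^2}{12}(U^{(4)},v_h)_\mu
=-(\dot y,v_h)_\mu-(y,v_h)_\gamma-(\nabla Z,\nabla v_h)_{\BA}+O(\tau^4\|v_h\|_V).
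\]
Choose $v_h=U^{(4)}(t)$, which is bounded in $V$. By \eqref{eq_small},
$\sup_{t\le T}\|U^{(4)}\|_\mu\to0$. Integrating three times from $t=0$, we deduce that
$\sup_{t\le T}\|\dot U\|_\mu\to0$, and so $\max_{n\le N}\|DU^n\|_\mu\to0$. Since
$\max_\TT e\to0$, also $\max_{n\le N}\|\dot u(t_n)\|_\mu\to0$. As $\dot u$ is continuous
in $L^2(\Omega)$, this forces $u\equiv0$ on $[0,T]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_asym}]
By \eqref{eq_main2}, $\langle\eta\rangle\le\Ceff(\langle e\rangle+(T+1)\Theta_{\max})$.
Insert this in Theorem~\ref{thm_rem} with $m>2\lambda$. For small $\delta$, the term
$\delta^{1/2}\Theta_{\max}$ is absorbed by the left-hand side. By \eqref{eq_nondeg},
$\delta^m=o(\tau^2+\langle e\rangle)$. Hence
\[
\Theta_{\max}=o(\langle e\rangle+\tau^2).
\]
If $\tau>0$, Lemma~\ref{lem_lower} and \eqref{eq_main2} eventually give
$c\tau^2\le\langle\zeta\rangle\le\langle e\rangle+(T+1)\Theta_{\max}$ with $c>0$, so that
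$\tau^2\le C\langle e\rangle$. In all cases, $\Theta_{\max}=o(\langle e\rangle)$. Since
$\|\Theta\|_q\le C\Theta_{\max}$ and $\langle e\rangle\le C\|e\|_q$, the other claims
follow by taking norms in \eqref{eq_main} and \eqref{eq_main2}.
\end{proof}

\section{Minimal regularity in time}
\label{sec_sharp}

We prove Theorem~\ref{thm_sharp}, working in the frequency domain as in \cite{CF}.
Set $\xi:=u-u_h$, $\eps:=\eps_{X_h}$ and
$\|v\|_{(s)}^2:=|s|^2\|v\|_\mu^2+\|\nabla v\|_{\BA}^2$. By Plancherel's theorem,
$\CE_\rho$ and $\mathcal R_\rho$ are the norms in $L^2(d\nu/2\pi)$ of
$\|\widehat\xi\|_{(s)}$ and $\|\nabla\widehat\eps\|_{\BA}$.

\subsection{Sufficiency}

Suppose that $s^2(v,\cdot)_\mu+(\nabla v,\nabla\cdot)_{\BA}=(F,\cdot)_\mu$ in $V$ or in
$V_h$. Testing with $sv$ and taking the real part gives
$\|v\|_{(s)}\le\|F\|_\mu/\rho$. With \eqref{eq_res} and $|s|\ge\rho$, this yields
\begin{equation}
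\label{eq_crude}
\|\widehat\xi\|_{(s)}\le\frac2\rho\|\widehat f\|_\mu,\qquad
\|\nabla\widehat\eps\|_{\BA}\le\kO\|\widehat f-s^2\widehat u_h\|_\mu
\le\frac{2\kO|s|}\rho\|\widehat f\|_\mu .
\end{equation}
The function $\widehat\xi-\widehat\eps$ solves the problem in $V$ with
$F=-s^2\widehat\eps$. Therefore
\[
\mathcal D(s):=\big|\|\widehat\xi\|_{(s)}-\|\nabla\widehat\eps\|_{\BA}\big|
\le\Big(\frac{|s|^2}\rho+|s|\Big)\|\widehat\eps\|_\mu
\le\frac{4\kO^2|s|^3}{\rho^2}\|\widehat f\|_\mu ,
\]
and $\mathcal D(s)/\kO\to0$ for each $s$. By \eqref{eq_crude}, we also have
$\mathcal D(s)\le(2/\rho)\max(1,\kO|s|)\|\widehat f\|_\mu$. We use the geometric mean of
these two bounds if $\kO|s|\le1$, and the second one otherwise. In both cases,
\[
\mathcal D(s)/\kO\le3(|s|/\rho)^{3/2}\|\widehat f(s)\|_\mu .
\]
The right-hand side is square integrable when $f\in H^{3/2}_\rho$. Dominated
convergence gives $|\CE_\rho-\mathcal R_\rho|=o(\kO)$.

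We turn to the setting of (i) and (ii), and drop the subscripts of the $L^2$ norms.
By $H^2$ regularity, we can take $\kO\le Ch$. For $v\in V$ with
$\Delta v\in L^2(\Omega)$, and any $v_h\in V_h$, we have
\begin{equation}
\label{eq_bubble}
h\|\Delta v\|\le C\big(\|\nabla(v-v_h)\|+h\|\Delta v-Q_0\Delta v\|\big).
\end{equation}
This is the usual bubble argument: test $\Delta v$ with $b_KQ_0\Delta v$, where $b_K$ is
the bubble function of $K$, integrate by parts, and use that $v_h$ is harmonic in $K$.

If $f\in H^1_\rho$ is nonzero, then $\Delta u=\ddot u-f$ is a nonzero element of
$H^0_\rho$. Apply \eqref{eq_bubble} to $u(t)$ and $u_h(t)$, and take the weighted $L^2$
norm in time. The last term is $o(h)$ by dominated convergence. Hence
$\liminf\CE_\rho/h>0$, and (i) follows.

\subsection{Necessity}

The mechanism is the dispersion error of size $k^3h^2$ at frequency $k$ \cite{IB}.
That waves require additional smoothness for optimal finite element convergence was
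observed in \cite{Rau}. The argument below uses no structure of the mesh.

The spaces $H^r_\rho$ are nested, so we may assume $1\le r<3/2$. By \eqref{eq_crude},
$\mathcal R_\rho\le Ch\|f\|_{\rho,1}$. By the uniform boundedness principle, it is enough
to show that the norm of the linear map $f\mapsto\xi$, from $H^r_\rho$ to the damped
energy space, is at least $ch^{2r/3}$. Separating real and imaginary parts, we may
use complex-valued sources. Below, $c$ and $C$ are positive and independent of $h$.

By Weyl's law, for small $h$ there is a real Dirichlet eigenfunction $\Phi$ with
$-\Delta\Phi=k^2\Phi$, $\|\Phi\|=1$ and $h^{-2/3}\le k\le2h^{-2/3}$. Let
$z\in V_h^\perp$ be the difference between $\Phi$ and its Ritz projection. From
$\|\nabla z\|^2=k^2(\Phi,z)$ and \eqref{eq_kappa}, we get $\|z\|\le Ch^2k^2$. From
\eqref{eq_bubble} and $\|\Phi-Q_0\Phi\|\le Chk$, we get
$hk^2\le C(\|\nabla z\|+h^2k^3)$. Since $hk\to0$, it follows that
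$\|\nabla z\|\ge chk^2$.

Fix a nonzero $b\in C_c^\infty(0,\infty)$ with $b\ge0$, and set
$f(t):=b(t)e^{ikt}\Phi$. Then $\|f\|_{\rho,r}\le Ck^r$, and
\[
\widehat u(s)=a_s\Phi,\qquad a_s:=\frac{\widehat b(s-ik)}{s^2+k^2}.
\]
As $\widehat b(\rho)>0$, there is $\nu_0>0$, independent of $h$, such that for
$|\nu-k|\le\nu_0$ we have $|s^2+k^2|\le Ck$ and $|a_s|\ge c/k$. Galerkin orthogonality
and $z\in V_h^\perp$ give
\[
(s^2+k^2)(\widehat\xi,\Phi)=s^2(\widehat\xi,\Phi)+(\nabla\widehat\xi,\nabla\Phi)
=s^2(\widehat\xi,z)+(\nabla\widehat\xi,\nabla z)
=s^2(\widehat\xi,z)+a_s\|\nabla z\|^2 .
\]
Since $1\le k^3h^2\le8$, we obtain for $|\nu-k|\le\nu_0$
\[
c\le|a_s|\,\|\nabla z\|^2\le\big(|s^2+k^2|+|s|^2\|z\|\big)\|\widehat\xi\|
\le Ck\|\widehat\xi\|\le C\|\widehat\xi\|_{(s)} .
\]
Integrating over these frequencies gives $\CE_\rho\ge c\ge ch^{2r/3}\|f\|_{\rho,r}$.
This proves (ii). \qed

\section{Conclusion}

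The equilibrated estimator of \cite{CF}, completed by one deferred correction,
bounds the energy error of the leapfrog finite element scheme from both sides and at
every time step, up to a computable remainder. For data that are smooth in time,
this remainder is asymptotically negligible. The upper bound is then constant-free,
and the lower bound is polynomial-degree-robust. The analysis is restricted to a
fixed mesh, a constant time step and the consistent mass matrix, and the estimator
has not been tested numerically here. Mass lumping, changing meshes and the exact
regularity threshold for $p\ge2$ are not covered.

\end{document}
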